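\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\def\TT{\mathbb{T}}
\def\F{\mathcal{F}}
\def\Z{\mathbf{Z}}
\def\val{\mathrm{val}}
\def\opt{\mathrm{opt}}

\title{Finding Maximum-Weight Disjoint Paths\\ Between Multiple Terminals via Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G=(V,E)$ be a multigraph with a set $T$ of terminals. Mader's problem of packing paths between terminals has been extended in two directions. In one, edges have costs and a path earns the distance between its ends in a tree metric. The known polynomial algorithms for this extension rely on linear programming. In the other, edges are labeled by group elements and a path must have a non-zero label. For general groups, the minimum-cost packing problem was not known to be tractable.

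In this paper, we solve a common generalization of the two extensions, for vertex-disjoint paths. We prove a min-max theorem, which states that the optimal value is the minimum of the optimal values of a family of weighted matching problems. We then give a combinatorial, deterministic, strongly polynomial algorithm that finds the right member of this family, and an optimal packing, in $O(|T|\,|E|^2\log|E|)$ operations.

In particular, we obtain a combinatorial algorithm for the tree-metric weighted edge-disjoint $T$-paths problem of Hirai and Pap (2014), and a polynomial algorithm for shortest disjoint non-zero paths over an arbitrary group.
\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a multigraph and $T\subseteq V$ a set of terminals. A $T$-path links two different terminals and has no terminal in its interior. Mader determined the maximum number of edge-disjoint $T$-paths \cite{MaderA} and, in an equivalent form, the maximum number of vertex-disjoint $T$-paths that link different classes of a given partition of $T$ \cite{MaderH}. Lov\'asz \cite{Lovasz} solved the latter problem through matroid matching. Combinatorial algorithms include an $O(|E|^2)$ algorithm of Iwata and Yokoi \cite{IY} for the former problem and an $O(|T|\,|V|\,|E|)$ algorithm of Iwata and Kinoshita \cite{IKin} for the latter.

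Weights make these problems considerably harder. Karzanov \cite{Karzanov} solved the minimum-cost edge-disjoint problem by an intricate combinatorial algorithm. Yamaguchi \cite{Yamaguchi} reduced the minimum-cost vertex-disjoint problem to weighted linear matroid parity, which was solved by Iwata and Kobayashi \cite{IKob}. Hirai and Pap \cite{HP} considered edge-disjoint paths in which a path from $s$ to $t$ earns a reward $\mu(s,t)$ and pays for its edges. They proved that this problem is polynomially solvable if $\mu$ is a truncated tree metric and NP-hard otherwise. Their algorithm uses the ellipsoid method, and Iwata and Yokoi \cite{IY} pointed to a combinatorial algorithm for this problem as a direction for further work. Pap \cite{Pap11} treated a weighted vertex-disjoint version by polyhedral methods.

A second line of work replaces the partition of $T$ by labels on the edges. Chudnovsky et al.\ \cite{CGG,CCG} gave a min-max theorem and an algorithm for packing non-zero paths in group-labeled graphs, and Pap \cite{Pap07,Pap08} extended both to non-returning paths. These results are unweighted. With costs, the reduction of \cite{Yamaguchi} applies only to special groups. For an arbitrary group, Iwata and Yamaguchi \cite{IYam} showed how to find a single shortest non-zero path. To our knowledge, no polynomial algorithm was known for packing several such paths at minimum cost.

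In this paper, we solve a problem that contains all of the above. Each terminal carries a label, which is an end of a tree. Each edge has a cost and acts on the tree by a symmetry. A path earns a reward determined by the distance between the labels of its two terminals, after one of them is carried along the path. Our results are as follows.
\begin{itemize}
\item The maximum value of a vertex-disjoint packing satisfies a min-max formula, in which the minimum is taken over placements of the edges in the tree (Theorem~\ref{th:minmax}).
\item An optimal packing can be found in $O(|T|\,|E|^2\log|E|)$ operations by a combinatorial, deterministic, strongly polynomial algorithm (Theorem~\ref{th:main}). Apart from one shortest path computation, its only subroutine is ordinary weighted matching.
\item The problem of Hirai and Pap can be solved combinatorially in $O(|E|^3\log^3|E|)$ operations (Corollary~\ref{cor:edge}).
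\item For every group, and for $k$ given in the input, $k$ disjoint non-zero paths of minimum total cost can be found in strongly polynomial time (Corollary~\ref{cor:group}).
\end{itemize}
The proofs use none of the packing theorems above. We do not treat capacities given in binary, and we do not improve the bounds for the unweighted problems or for a single path.

Several ingredients have precedents. The shape of our formula, with a map into a tree set against a parity-constrained subgraph, follows the edge-disjoint formula of Hirai and Pap \cite{HP}. We store two solutions with different labels at each edge, in the spirit of the primary and secondary search walks of \cite{IY} and the two shortest paths of \cite{IYam}. The auxiliary graph refines Gallai's doubling construction \cite{Gallai}, and repeatedly correcting a matching relaxation is the idea of Murota's combinatorial relaxation \cite{Murota}. Our canonical placement is analogous to the canonical dual solution of weighted matching \cite{CGS}.

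\smallskip
Section~\ref{sec:minmax} defines the problem and states the min-max theorem. Section~\ref{sec:idea} explains the ideas behind the algorithm. Section~\ref{sec:relax} introduces the matching relaxation. In Section~\ref{sec:canonical}, we prove the min-max theorem and identify a canonical minimizer. Section~\ref{sec:search} presents the algorithm, and Section~\ref{sec:impl} analyzes its running time. Section~\ref{sec:appl} derives the two corollaries.

\section{A Min-Max Theorem}\label{sec:minmax}
Let $\Omega$ be a possibly infinite set of {\em labels}. It is equipped with a symmetric function $(\alpha|\beta)\in\Z_+\cup\{\infty\}$ that is infinite exactly when $\alpha=\beta$ and satisfies $(\alpha|\gamma)\ge\min\{(\alpha|\beta),(\beta|\gamma)\}$. Take a ray $[0,\infty)$ for each label, and glue the rays of $\alpha$ and $\beta$ along their initial segments of length $(\alpha|\beta)$. The result is a tree $\TT$ with a root $o$. The {\em depth} $h(z)$ of a point $z\in\TT$ is its distance from $o$. A {\em direction} at $z$ is a component of $\TT\setminus\{z\}$. Each label lies in one direction, namely the one containing the tail of its ray. A point of non-integer depth has exactly two directions.

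Let each of $a$ and $b$ be a point or a label. We write $(a|b)$ for the length of the common part of the paths from $o$ to $a$ and to $b$. With the convention $h(\alpha)=0$ for labels, we define
$$d(a,b):=h(a)+h(b)-2(a|b).$$
For two points this is their distance. For two labels it equals $-2(\alpha|\beta)$, and $d(\alpha,\alpha)=-\infty$. We denote by $[a,b]$ the path between $a$ and $b$, which is a two-way infinite {\em line} for distinct labels. For every point $z$,
\begin{equation}\label{eq:tri}
d(a,b)\le d(a,z)+d(z,b).
\end{equation}
Equality holds if and only if $z\in[a,b]$, that is, $a$ and $b$ do not lie in a common direction at $z$.

A {\em symmetry} is a permutation of $\Omega$ that preserves $(\cdot|\cdot)$. It acts on $\TT$, preserving $h$ and $d$. By adding them if necessary, we assume that $\Omega$ contains two labels $*_1,*_2$ that do not occur in the input, are fixed by all the symmetries in use, and satisfy $(*_i|\alpha)=0$ for $\alpha\ne *_i$. Then every point of $\TT$ lies on a line.

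\paragraph{The problem.}
Let $G=(V,E)$ be a multigraph without selfloops. Each edge $e$ has a cost $c_e\in\Z_+$, a reference orientation, and a symmetry $\psi_e$. Each terminal $t\in T$ is attached to a vertex and has a label $\omega_t$ and a prize $\pi_t\in\Z$. Until Section~\ref{sec:appl}, a vertex may carry several terminals, and a {\em $T$-path} is any path of $G$, possibly a single vertex, with two distinct terminals attached at its ends. For a $T$-path $P$ from $s$ to $t$, let $\psi_P$ be the composition of the symmetries along $P$, inverted on backward edges. The {\em value} of $P$ is
$$\pi_s+\pi_t+d(\psi_P\omega_s,\omega_t)-\sum_{e\in P}c_e,$$
which does not depend on the direction of $P$. The problem is to find vertex-disjoint $T$-paths of maximum total value. We denote this maximum by $\opt$.

For example, let $(\alpha|\beta)=0$ for all $\alpha\neq\beta$, and let every $\psi_e$ be the identity. Then the paths of finite value are those between different labels, and we obtain Mader's problem with costs.

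A point or label $z$ assigned to an edge $e$ is seen as $z$ from the tail of $e$ and as $\psi_ez$ from its head. From now on we suppress these maps. Objects located along a path are always carried to a common place before they are compared.

\paragraph{Patterns and placements.}
Split every edge at its midpoint into two {\em half-edges}. Half-edges and terminals are called {\em elements}, and each element is at one vertex. We give a terminal $t$ the weight $\theta_t:=\pi_t$, and the two halves of $e$ the weights $-c_e$ and $0$. More generally, a real weight vector $\theta$ is {\em admissible} if it is nonpositive on half-edges. Everything up to the end of Section~\ref{sec:canonical} holds for all admissible weights.

A {\em pattern} is a set $K$ of elements with the following properties.
\begin{itemize}
\item[(P1)] At each vertex, $K$ has zero or two elements, and these are not two terminals with the same label.
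\item[(P2)] With at most one exception, $K$ contains zero or two halves of each edge.
\end{itemize}
The pattern is {\em open at $u$} if the edge $u$ is an exception, and {\em closed} if there is none. A pattern consists of vertex-disjoint $T$-paths and cycles and, if it is open at $u$, one further path from a terminal to the midpoint of $u$. The label of this terminal, carried to $u$, is denoted by $\lambda(K)$. We put
$$\val(K):=\theta(K)+\sum d(\omega_s,\omega_t),$$
where the sum is over the $T$-paths of $K$, with ends $s$ and $t$. Removing a cycle does not decrease $\val(K)$. Hence $\opt$ is the maximum value of a closed pattern.

A {\em placement} $p$ assigns a point $p_e\in\TT$ to each edge $e$. The {\em position} of a half of $e$ is $p_e$, and that of a terminal $t$ is $\omega_t$. Define
$$F_K(p):=\theta(K)+\sum_x d(z_x,z'_x),$$
where $x$ ranges over the vertices used by $K$, and $z_x,z'_x$ are the positions of the two elements of $K$ at $x$. This number is always finite.

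\begin{lemma}\label{lem:weak}
If $K$ is closed, then $\inf_pF_K(p)=\val(K)$. If $K$ is open at $u$, then $F_K(p)\ge\val(K)+d(\lambda(K),p_u)$ for every $p$, and
$$\inf_p\,[F_K(p)+d(p_u,q)]=\val(K)+d(\lambda(K),q)$$
for every label $q$.
\end{lemma}
\begin{proof}
The lower bounds follow from \eqref{eq:tri} along each path, since the distances around a cycle are nonnegative. For the converse, place the edges of each cycle at $o$. Place all the edges of each path at one point of the line between its two end labels, where $q$ is the second end label of the open path. If the two labels coincide, let this point go to infinity along their ray.
\end{proof}

Thus every placement gives an upper bound on $\opt$. The best of these bounds is exact.

\begin{theorem}\label{th:minmax}
We have $\displaystyle\opt=\min_p\ \max\{F_K(p)\mid K\text{ is a closed pattern}\}$.
\end{theorem}

\section{Ideas of the Algorithm Design}\label{sec:idea}
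Consider Mader's problem. The difficulty is that a path must remember the label at which it started, and a matching has no such memory. Suppose that we write two distinct labels on every edge. Accept a path if the pairs on its edges can be ordered so that, from one terminal to the other, no two consecutive labels agree. Every path between different labels is accepted, by a greedy choice of the orders. Acceptance is a local condition, and packing accepted paths is a matching problem. This is only a relaxation, since a path from a label $\alpha$ back to $\alpha$ is accepted as soon as it contains an edge on which $\alpha$ is not written.

In general, the two labels on an edge determine a line of $\TT$. It turns out that the dual of the matching problem minimizes the bound of Theorem~\ref{th:minmax} over the placements on these lines. Away from its branch points, a tree looks like a line. Therefore, if the lines contain an optimal placement that avoids the branch points, then the relaxation is exact and its optimal solutions are genuine packings.

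It remains to find the lines. The best patterns open at an edge $e$ determine a point of $\TT$, the center of $e$. We will prove that the centers form an optimal placement, and a small perturbation keeps them away from the branch points. The algorithm introduces the terminals one at a time and raises the weight of the new terminal from $-\infty$. Meanwhile, each center moves along a single path of $\TT$. The algorithm follows this motion, changing each of the two labels of an edge at most once per terminal. One matching computation detects the next change.

\section{Relaxation to Matching}\label{sec:relax}
\subsection{Oriented Solutions}
A {\em target} is either the null target or a pair $(u,q)$ of an edge and a label. A {\em query} is a finite set of targets $\xi$ with real {\em bonuses} $\eta_\xi$. A {\em solution} is a pair $S=(K,\xi)$ with $\xi$ in the query, where either $K$ is closed and $\xi$ is null, or $K$ is open at $u$ and $\xi=(u,q)$. We put
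$$F_S(p):=F_K(p)+d(p_u,q)+\eta_\xi,\qquad \val(S):=\val(K)+d(\lambda(K),q)+\eta_\xi,$$
omitting the middle terms for the null target. Lemma~\ref{lem:weak} says that $\inf_pF_S(p)=\val(S)$.

The target $(u,q)$ acts as a terminal with label $q$ that meets the open path at the midpoint of $u$. This meeting place and the vertices used by $K$ are the {\em joints} of $S$. Each joint has two {\em sides}. A side is {\em fixed} if it is a terminal or the target, and then its label and its position are both $\omega_t$ or both $q$. Every other side belongs to an edge $e$ and has position $p_e$. Each edge met by $K$ has exactly two sides. With $z,z'$ denoting the positions at a joint, we have $F_S(p)=\theta(K)+\eta_\xi+\sum d(z,z')$.

A {\em frame} $L$ assigns two distinct labels $\alpha_e^1,\alpha_e^2$ to each edge $e$. A placement $p$ {\em lies on} $L$ if $p_e\in[\alpha_e^1,\alpha_e^2]$ for all $e$. An {\em orientation} $\sigma$ of $S$ gives, for each edge $e$ met by $K$, the label $\alpha^1_e$ to one side of $e$ and $\alpha_e^2$ to the other. Its {\em weight} is
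$$w(S,\sigma):=\theta(K)+\eta_\xi+\sum_{\text{joints}}d(a,a')-\sum_{e\text{ met by }K}d(\alpha^1_e,\alpha^2_e),$$
where $a,a'$ are the labels of the two sides of a joint. We denote by $\nu(L)$ the maximum weight of an oriented solution. A joint is {\em straight} if its positions $z,z'$ lie on $[a,a']$ in this order. A fixed side imposes no condition here.

\begin{lemma}\label{lem:sandwich}
The following hold for every frame $L$.
\begin{itemize}
\item[\rm(a)] If $p$ lies on $L$, then $w(S,\sigma)\le F_S(p)$, with equality if and only if all the joints are straight.
\item[\rm(b)] If $S$ has no cycle, then $w(S,\sigma)\ge\val(S)$ for some orientation $\sigma$.
\end{itemize}
\end{lemma}
\begin{proof}
(a): We have $d(\alpha_e^1,\alpha_e^2)=d(\alpha_e^1,p_e)+d(p_e,\alpha_e^2)$. Charge each of these two terms to the side with the corresponding label. A joint then contributes $d(a,a')-d(a,z)-d(a',z')$, where the term of a fixed side is omitted. By \eqref{eq:tri}, this is at most $d(z,z')$, with equality exactly when the joint is straight.

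(b): The four-point condition of the tree gives, for labels $a,b$ and $\alpha\ne\beta$,
$$d(a,b)\le\max\{d(a,\alpha)+d(\beta,b),\ d(a,\beta)+d(\alpha,b)\}-d(\alpha,\beta).$$
For a path with end labels $a,b$, apply this to the two labels of its first edge, and orient that edge so as to attain the maximum. Continue along the rest of the path, with $a$ replaced by the label on the far side of that edge.
\end{proof}

\subsection{The Auxiliary Graph}
We construct a weighted graph $H(L)$, whose vertices will be called nodes. Edges have weight zero unless stated otherwise.

For $x\in V$, let $R_x$ be the union of the rays of the labels that occur at $x$, on a terminal or on an incident edge. Cutting $R_x$ at $o$ and at its branch points divides it into arcs, with one infinite arc for each label. An infinite arc has one {\em lane}, of weight $0$. An arc of finite length $\ell$ has two lanes, of weights $0$ and $-2\ell$. A lane consists of two adjacent nodes, its {\em entry} and its {\em exit}. The exit of each lane is joined to the entry of each lane of the next arc towards $o$, by an edge that carries the weight of the latter lane. The exits of the arcs at $o$ are joined instead to both of two further nodes, which are adjacent to each other. This is the {\em gadget} of $x$. The entry of the infinite arc of $\alpha$ is called the {\em port} for $\alpha$.

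Suppose that some ports are matched from outside and all the other nodes of the gadget are matched inside it. Each such port sends one unit through the lanes to $o$, where zero or two units are absorbed. Hence zero or two ports are used. Units from the ports for $a$ and $a'$ occupy both lanes exactly on the common part of their rays. Thus the weight inside the gadget is $-2(a|a')=d(a,a')$.

The remaining nodes of $H(L)$ are as follows.
\begin{itemize}
\item Each $e\in E$ has two adjacent nodes $e^1,e^2$. For each half-edge $f$ of $e$, the node $e^i$ is joined to the port for $\alpha_e^i$ at the vertex of $f$, with weight $\theta_f-\frac12d(\alpha_e^1,\alpha_e^2)$.
\item Each terminal $t$ has a node joined to the port for $\omega_t$ at its vertex, with weight $\theta_t$.
\item There is one {\em selector} node. For each target $\xi=(u,q)$ and each $i$ with $\alpha_u^i\ne q$, it is joined to $u^i$ with weight $\eta_\xi+d(\alpha_u^i,q)-\frac12d(\alpha^1_u,\alpha^2_u)$. For the null target $\xi$, it is joined to a new pendant node with weight $\eta_\xi$.
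\end{itemize}
The terminal nodes and this pendant node are {\em optional}, and all the others are {\em required}. A matching is {\em feasible} if it covers the required nodes.

Every oriented solution of finite weight gives a feasible matching of the same weight. Conversely, a feasible matching gives an oriented solution of the same weight, unless $e^1$ and $e^2$ are matched into the same gadget for some $e$. Such a {\em U-turn} contributes $2\theta_f\le0$ in total, and it can be removed. Hence $\nu(L)$ is the maximum weight of a feasible matching in $H(L)$.

\subsection{Duality}
We use the following form of the matching polytope theorem.

\begin{theorem}[Edmonds and Johnson \cite{EJ}; see {\cite[Chapter 36]{Schrijver}}]\label{th:EJ}
Let $A$ be an integer matrix in which the absolute values in each column sum to at most two, and let $b$ be an integer vector. The convex hull of the nonnegative integer solutions of $Ax=b$ is determined by $x\ge0$, $Ax=b$, and $x(\delta(U))\ge1$ for all sets $U$ of rows with $b(U)$ odd. Here $\delta(U)$ is the set of columns whose sum over $U$ is odd.
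\end{theorem}

The key point is that the last inequalities hold for every nonnegative integer $x$ with $Ax\equiv b\pmod2$.

\begin{lemma}\label{lem:dual}
If the query contains the null target, then $\nu(L)=\min_p\max_SF_S(p)$, where $p$ ranges over the placements lying on $L$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sandwich}\,(a), it suffices to find $p$ on $L$ with $F_S(p)\le\nu(L)$ for all $S$.

Take a variable for each edge of $H(L)$ other than the edges $e^1e^2$. Impose the {\em balance equation} $\deg(e^1)-\deg(e^2)=0$ for each $e\in E$, and the equation $\deg(v)=1$ for every other required node $v$. This system $Ax=b$ is of the form in Theorem~\ref{th:EJ}. Consider a nonnegative integer solution, and remove its U-turns without decreasing the weight. Each of the two gadgets at $e$, and the selector, now sends at most one edge to $\{e^1,e^2\}$. By the balance equation, we have $\deg(e^1)=\deg(e^2)\le1$. Hence the maximum weight of an integer solution is $\nu(L)$.

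Let $Q$ be the polytope defined by all the constraints in Theorem~\ref{th:EJ} except the balance equations. By linear programming duality, there are real numbers $\mu_e$ such that $\nu(L)$ is the maximum over $Q$ of the weight minus $\sum_e\mu_e(\deg(e^1)-\deg(e^2))$. Let $p_e$ be the point of $[\alpha_e^1,\alpha_e^2]$ with
$$d(\alpha_e^1,p_e)=\tfrac12d(\alpha_e^1,\alpha_e^2)+\mu_e,\qquad d(\alpha_e^2,p_e)=\tfrac12d(\alpha_e^1,\alpha_e^2)-\mu_e.$$
In the modified objective, an edge at $e^i$ has the term $-d(\alpha^i_e,p_e)$ in place of $-\frac12d(\alpha_e^1,\alpha_e^2)$.

Take any solution $S$. At each joint separately, give each side that is not fixed one of the two labels of its edge, so that the joint is straight. This is possible because the two labels of $e$ lie in different directions at $p_e$. Indeed, if $z\ne z'$, choose each label outside the direction of the other position. If $z=z'$, choose labels in different directions. The two sides of an edge may receive the same label.

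These choices define a nonnegative integer vector $x$ that satisfies the degree equations exactly and the balance equations modulo $2$. Hence $x\in Q$. Since all the joints are straight, the modified weight of $x$ is $F_S(p)$. Therefore $F_S(p)\le\nu(L)$.
\end{proof}

\section{The Canonical Placement}\label{sec:canonical}
\subsection{Proof of the Min-Max Theorem}
Theorem~\ref{th:minmax} is the case of the following theorem in which the query consists of the null target with bonus zero. Together with Lemma~\ref{lem:dual}, it gives $\opt=\min_L\nu(L)$ for that query.

\begin{theorem}\label{th:query}
For admissible weights and any query containing the null target,
$$\min_p\max_SF_S(p)=\max_S\val(S).$$
\end{theorem}
\begin{proof}
Fix the set of targets, and regard $y=(\theta,\eta)$ as a variable. Identify a solution $S=(K,\xi)$ with its $0$-$1$ incidence vector, so that $\langle S,y\rangle=\theta(K)+\eta_\xi$. Distinct solutions have distinct vectors. We write $F_S(p;y)$ to show the dependence on $y$. It is the sum of $\langle S,y\rangle$ and a function of $p$ alone. For every real vector $y$, admissible or not, put
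$$\Phi(y):=\inf_p\max_SF_S(p;y).$$
This function is finite, because the empty pattern with the null target is a solution, and it is Lipschitz continuous.

We claim that $\Phi$ is convex. If two points move along paths of a tree at constant speeds, then their distance is a convex function of time. The same holds for $d(\alpha,z)$ with a label $\alpha$ and a moving point $z$. Hence each $F_S$ is convex along the simultaneous linear motion from $(p,y)$ to $(p',y')$, and the claim follows.

Every placement lies on some frame. Thus Lemma~\ref{lem:dual} gives $\Phi(y)=\inf_L\nu(L)$ for admissible $y$. Each $\nu(L)$ belongs to the discrete set $\bigcup_S(\langle S,y\rangle+\Z)$. Hence both infima are attained, and
\begin{equation}\label{eq:coset}
\Phi(y)-\langle S,y\rangle\in\Z\quad\text{for some solution }S.
\end{equation}

Lemma~\ref{lem:weak} implies $\Phi(y)\ge\max_S\val(S)$. Both sides are continuous in $y$. To prove the converse, we may therefore assume that $\theta$ is negative on half-edges and that the finitely many numbers $\langle S,y\rangle$ are distinct modulo $1$. Let $S$ be the unique solution in \eqref{eq:coset}. By continuity, \eqref{eq:coset} holds with the same $S$ and the same integer for all $y'$ near $y$. Thus $\Phi$ is affine near $y$ with gradient $S$, and convexity yields
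$$\Phi(y')\ge\Phi(y)+\langle S,y'-y\rangle\quad\text{for all }y'.$$

Fix a placement $p$. Obtain $y'$ from $y$ by adding a number $M$ to the coordinates in $S$ and subtracting $M$ from the others. If $M$ is large enough, then $S$ maximizes $F_{S'}(p;y')$ among all the solutions $S'$. Hence
$$F_S(p;y)+\langle S,y'-y\rangle=F_S(p;y')\ge\Phi(y')\ge\Phi(y)+\langle S,y'-y\rangle.$$
So $F_S(p;y)\ge\Phi(y)$ for every $p$. By Lemma~\ref{lem:weak}, this means $\val(S)\ge\Phi(y)$.
\end{proof}

\subsection{Centers}
Let $\F$ be a family of patterns of finite value, all open at the same edge, among which at least two different labels $\lambda(K)$ occur.

\begin{lemma}\label{lem:center}
There are a unique point $z^*$ and a unique number $r$ such that
\begin{equation}\label{eq:cone}
\max_{K\in\F}\,[\val(K)+d(\lambda(K),z)]=r+d(z^*,z)
\end{equation}
for every point or label $z$.
\end{lemma}
\begin{proof}
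Choose $K^1,K^2\in\F$ maximizing $\val(K^1)+\val(K^2)+d(\alpha^1,\alpha^2)$, where $\alpha^i=\lambda(K^i)$. Let $z^*$ be the point of $[\alpha^1,\alpha^2]$ at which $\val(K^i)+d(\alpha^i,z^*)$ has the same value $r$ for $i=1,2$. The maximum is then $2r$. For any $K\in\F$, some $\alpha^i$ lies in a direction at $z^*$ other than that of $\lambda(K)$. Hence
$$\val(K)+d(\lambda(K),z^*)+r=\val(K)+\val(K^i)+d(\lambda(K),\alpha^i)\le2r.$$
By \eqref{eq:tri}, the left-hand side of \eqref{eq:cone} is at most the right-hand side. Equality is attained by a $K^i$ whose label is not in the direction of $z$. Finally, $z^*$ is the only point that minimizes \eqref{eq:cone}, and $r$ is the minimum.
\end{proof}

We call $z^*$ the {\em center} and $r$ the {\em radius} of $\F$. A pattern $K\in\F$ is {\em extreme} if $\val(K)+d(\lambda(K),z^*)=r$. It is {\em best against} a label $q$ if it attains the maximum in \eqref{eq:cone} for $z=q$. A {\em basic pair} consists of two extreme patterns whose labels lie in different directions at $z^*$. The above proof shows that a basic pair exists. We record three consequences of \eqref{eq:tri} and \eqref{eq:cone}.
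\begin{itemize}
\item[(C1)] A pattern $K$ is best against $q$ if and only if $K$ is extreme and $z^*\in[\lambda(K),q]$.
\item[(C2)] Two patterns form a basic pair if and only if each is best against the label of the other. Their labels and values determine the center. Hence they also form a basic pair, with the same center, in every subfamily containing them.
\item[(C3)] If every value changes by at most $\varepsilon$, then the center moves by at most $\varepsilon$.
\end{itemize}
To see (C3), evaluate \eqref{eq:cone} at the two centers. This gives $r'+d(z^*,z')\le r+\varepsilon$ and $r+d(z^*,z')\le r'+\varepsilon$ for the new center $z'$ and radius $r'$.

In the rest of this section, assume that for each edge $e$, the family of all patterns of finite value open at $e$ has at least two labels. Let $p_e$ and $r_e$ be its center and radius. We call $p$ the {\em canonical placement}. It is a minimizer for all targets at once.

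\begin{theorem}\label{th:canonical}
The canonical placement satisfies $F_K(p)\le\opt$ for every closed pattern $K$, and $F_K(p)\le r_u$ for every pattern $K$ open at $u$.
\end{theorem}
\begin{proof}
For each edge $e$, let $\alpha_e^1,\alpha_e^2$ be the labels of a basic pair. Form the query that contains the null target with bonus $-\opt$, and each $(e,\alpha_e^i)$ with bonus $-r_e-d(p_e,\alpha_e^i)$. By \eqref{eq:cone}, we have $\max_S\val(S)=0$. Theorem~\ref{th:query} gives a placement $p'$ such that $F_K(p')\le\opt$ for closed $K$, and
$$F_K(p')+d(p'_e,\alpha_e^i)\le r_e+d(p_e,\alpha_e^i)\qquad(i=1,2)$$
for $K$ open at $e$. Add these two inequalities. Since $p_e\in[\alpha^1_e,\alpha^2_e]$, it follows from \eqref{eq:tri} that $F_K(p')\le r_e$. By Lemma~\ref{lem:weak} and \eqref{eq:cone}, this implies $r_e+d(p_e,p'_e)\le r_e$. Thus $p'=p$.
\end{proof}

\subsection{Validity of the Relaxation}
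For a target $\xi$, put $\beta_\xi:=\opt+\eta_\xi$ if $\xi$ is null, and $\beta_\xi:=r_u+d(p_u,q)+\eta_\xi$ if $\xi=(u,q)$. This is the maximum value of a solution with target $\xi$. The following lemma applies to any query.

\begin{lemma}\label{lem:valid}
Suppose that the canonical placement $p$ lies on $L$. Then every oriented solution $(S,\sigma)$ with target $\xi$ satisfies $w(S,\sigma)\le\beta_\xi$. If equality holds and every $p_e$ has non-integer depth, then $\val(S)=\beta_\xi$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:sandwich}\,(a) and Theorem~\ref{th:canonical} give $w(S,\sigma)\le F_S(p)\le\beta_\xi$. Suppose that equality holds and all the depths are non-integers. Then all the joints are straight, and it suffices to show $F_S(p)=\val(S)$.

Consider a path of $S$ with end labels $z_0$ and $z_{k+1}$, whose edges have positions $z_1,\ldots,z_k$. Let $a_i$ be the label on the side of the $i$-th edge that faces the start, and let $b_i$ be the label on its other side. Put $a_{k+1}:=z_{k+1}$. There are only two directions at $z_i$, one containing $a_i$ and the other $b_i$.

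We show by induction that $z_0$ lies in the direction of $b_i$ at $z_i$, for $1\le i\le k$. The first joint is straight, so $z_1\in[z_0,a_1]$, which gives the claim for $i=1$. Assume the claim for $i$. The points $z_i,z_{i+1}$ lie on $[b_i,a_{i+1}]$ in this order. Since $z_0$ and $b_i$ lie in the same direction at $z_i$, they also lie on $[z_0,a_{i+1}]$ in this order. Hence
$$d(z_0,z_{i+1})=d(z_0,z_i)+d(z_i,z_{i+1}).$$
Moreover, if $i<k$, then $z_0$ is not in the direction of $a_{i+1}$ at $z_{i+1}$, and so it is in that of $b_{i+1}$. This completes the induction. The distances along the path therefore sum to $d(z_0,z_{k+1})$.

For a cycle, start the same induction with $z_0:=b_1$ and go around repeatedly, carrying the labels and points along. If the distances around the cycle sum to $\ell$, then $d(z_0,z_i)$ increases by $\ell$ in each round. On the other hand, $|d(z_0,z_i)|\le h(z_i)$, and the symmetries preserve depth. Hence $\ell=0$. Thus $F_S(p)=\val(S)$.
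\end{proof}

\section{Search for an Exact Frame}\label{sec:search}
We now return to integer data. Let $t_1,\ldots,t_{|T|}$ be the given terminals. Attach to every vertex two {\em auxiliary terminals}, with labels $*_1$ and $*_2$ and with an integer prize smaller than $-\max\{0,\max_t\pi_t\}$. A $T$-path ending at an auxiliary terminal has negative value, so the optimal packings do not change.

For an edge $e$ and $0\le j\le|T|$, let $\F_e^j$ be the family of patterns of finite value that are open at $e$ and avoid $t_{j+1},\ldots,t_{|T|}$. Both $*_1$ and $*_2$ occur as labels in this family. For $j\geq1$, put $\F_e^{j,+}:=\F^j_e\setminus\F_e^{j-1}$.

\subsection{Perturbation}
We decrease the weight of each of the $N$ elements by a positive amount, the total being at most $1/4$. The weights remain admissible, and an optimal packing for the new weights is optimal for the original ones. We require the following property.
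\begin{itemize}
\item[(G)] Each family $\F_e^j$ or $\F_e^{j,+}$ with at least two labels has a center of non-integer depth.
\end{itemize}

\begin{lemma}\label{lem:perturb}
Property {\rm(G)} holds if the amounts are $2^{-3},2^{-4},\ldots,2^{-N-2}$. It holds with probability at least $1/2$ if they are drawn independently and uniformly from $\{1,\ldots,R\}/(4NR)$, where $R=2N|E|(2|T|+1)$.
\end{lemma}
\begin{proof}
If a center $z^*$ has integer depth, then $d(\alpha,z^*)$ is an integer for every label $\alpha$. Hence the values of a basic pair differ by an integer. This is impossible for the first choice, under which distinct patterns have distinct values modulo $1$.

For the second choice, fix a family and let $z^\circ$ be its center before the perturbation. Since the original values are integers, $h(z^\circ)$ is a multiple of $1/2$. By (C3), the new center is within distance $1/4$ of $z^\circ$. If it has integer depth, then it must equal $z^\circ$. In that case, two patterns maximize $\val(K)+d(\lambda(K),z^\circ)$. The isolation lemma \cite{MVV}, whose proof allows an arbitrary fixed offset for each set, bounds the probability of such a tie by $N/R$. There are $|E|(2|T|+1)$ families.
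\end{proof}

From now on, all weights and values are the perturbed ones, and we assume (G).

\subsection{Algorithm Description}
For each edge $e$, the algorithm maintains two patterns $K_e^1,K_e^2$ open at $e$, called {\em records}. It stores only their values and their labels $\alpha_e^i=\lambda(K_e^i)$. These labels form the current frame $L$. In phase $j$, the terminals $t_{j+1},\ldots,t_{|T|}$ are absent. A record is then called {\em new} if it contains $t_j$, and {\em old} otherwise.

\begin{enumerate}
\item For each $e\in E$ and $i\in\{1,2\}$, let $K_e^i$ be a pattern of maximum value with label $*_i$ in $\F_e^0$.
\item For $j=1,\ldots,|T|$, perform phase $j$ by repeating the following.
\begin{enumerate}
\item[(2-1)] Form the query that contains, for each old record $K_e^i$, the target $(e,\alpha_e^{3-i})$ with bonus $-\val(K_e^i)-d(\alpha_e^1,\alpha_e^2)$.
\item[(2-2)] Find an oriented solution $(S,\sigma)$ of maximum weight $g$ among those containing $t_j$, by solving the matching problem in $H(L)$ with the node of $t_j$ required. If there is none, put $g:=-\infty$.
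\item[(2-3)] If $g\le0$, end the phase. Otherwise, let $S=(K,(e,\alpha_e^{3-i}))$, and replace the record $K_e^i$ by $K$.
\end{enumerate}
\item Find an oriented solution of maximum weight for the query consisting of the null target with bonus zero. Return its $T$-paths.
\end{enumerate}

Step 1 is a shortest path computation from the auxiliary terminals of each label, because $T$-paths between auxiliary terminals and cycles only decrease the value. It produces a basic pair of each $\F^0_e$. Every replacement in Step (2-3) turns an old record into a new one, so a phase has at most $2|E|+1$ iterations.

\subsection{Optimality}
Fix a phase $j$. For the analysis, add a real parameter $\tau$ to the weight of $t_j$. Let $\val_\tau$ denote the resulting values, and let $p_e(\tau)$ and $r_e(\tau)$ be the center and radius of $\F_e^j$ with respect to $\val_\tau$. The results of Section~\ref{sec:canonical} apply for every $\tau$. We say that the records are {\em basic at $\tau$} if $K_e^1,K_e^2$ form a basic pair of $\F_e^j$ with respect to $\val_\tau$ for every $e$.

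\begin{lemma}\label{lem:step}
Suppose that the records are basic at some $\tau_0\le0$ when an iteration starts. If the iteration ends the phase, then they are basic at $0$. Otherwise, the records after the replacement are basic at $-g<0$.
\end{lemma}
\begin{proof}
Let $\hat g$ be the maximum of $\val_0(S')$ over the solutions $S'$ of the query that contain $t_j$, with $\hat g=-\infty$ if there is none. Put $\hat\tau:=-\hat g$. By the choice of the bonuses, $\hat\tau$ is the first parameter value at which a pattern containing $t_j$ catches up with an old record $K_e^i$ against the label $\alpha_e^{3-i}$. In particular, $\hat\tau\ge\tau_0$.

No value grows faster with $\tau$ than that of a new record. Hence a new record $K_e^i$ is best against $\alpha_e^{3-i}$ for all $\tau\ge\tau_0$. An old record has this property for $\tau_0\le\tau\le\hat\tau$. By (C2), the records are basic throughout this interval.

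Removing cycles and applying Lemma~\ref{lem:sandwich}\,(b), we obtain $g\ge\hat g$. If $g\le0$, then $\hat\tau\ge0$, and the first statement follows.

Suppose that $g>0$, and let $S=(K,\xi)$ with $\xi=(e,\alpha_e^{3-i})$. We write $\beta_\xi(\tau)$ for the bound of Lemma~\ref{lem:valid} at the parameter $\tau$. For $\tau_0\le\tau\le\hat\tau$, the placement $p(\tau)$ lies on $L$, and $\beta_\xi(\tau)=0$ because $K_e^i$ is best against $\alpha_e^{3-i}$. The weight of $(S,\sigma)$ at $\tau$ is $g+\tau$. Thus Lemma~\ref{lem:valid} gives $g+\tau\le0$ on the whole interval. It follows that $\hat\tau$ is finite and $g=\hat g=-\hat\tau$.

\begin{claim}\label{clm:beyond}
There is $\tau>\hat\tau$ such that $p(\tau)$ lies on $L$ and every $p_u(\tau)$ has non-integer depth.
\end{claim}
\begin{proof}
Take an edge $u$. If it has a new record, then this record is best against the label of the other one for all $\tau\ge\tau_0$. By (C1), $p_u(\tau)$ stays on $[\alpha_u^1,\alpha_u^2]$. If both records are old, then $p_u(\hat\tau)$ is the center of $\F_u^{j-1}$ by (C2), and it has non-integer depth by (G). A neighborhood of this point in $\TT$ is then contained in $[\alpha_u^1,\alpha_u^2]$. By (C3), $p_u(\tau)$ stays on this line for $\tau$ close to $\hat\tau$.

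Suppose that $p_u(\tau)$ has integer depth, and take a basic pair at $\tau$. By (C2) and (G), this pair is contained neither in $\F_u^{j-1}$ nor in $\F_u^{j,+}$. So exactly one of its members contains $t_j$. Their values at $\tau$ differ by an integer, which can happen for only countably many $\tau$. Any other $\tau$ slightly larger than $\hat\tau$ satisfies the claim.
\end{proof}

Take $\tau$ as in Claim~\ref{clm:beyond}. Values grow at rate at most one, so $\beta_\xi(\tau)\le\tau-\hat\tau$. The weight of $(S,\sigma)$ at $\tau$ is exactly $\tau-\hat\tau$. By Lemma~\ref{lem:valid}, we obtain $\val_\tau(S)=\tau-\hat\tau$, and hence $\val_{\hat\tau}(S)=0$. Thus $K$ is best against $\alpha_e^{3-i}$ at $\hat\tau$. By (C1), $K$ is extreme, and $\lambda(K)$ and $\alpha_e^{3-i}$ lie in different directions at $p_e(\hat\tau)$. Since $K_e^{3-i}$ is also extreme, the two form a basic pair at $\hat\tau=-g$.
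\end{proof}

\begin{theorem}\label{th:correct}
The algorithm returns vertex-disjoint $T$-paths of maximum total value. The final frame satisfies $\nu(L)=\opt$.
\end{theorem}
\begin{proof}
Suppose that the records form basic pairs of the families $\F_e^{j-1}$ at the start of phase $j$. Then they are basic at every sufficiently small $\tau_0$. By Lemma~\ref{lem:step}, they form basic pairs of the families $\F_e^j$ at the end of the phase.

After the last phase, the canonical placement therefore lies on $L$, and its depths are non-integers by (G). By Lemma~\ref{lem:sandwich}\,(b), the oriented solution found in Step 3 has weight at least $\opt$. By Lemma~\ref{lem:valid}, both its weight and its value equal $\opt$.
\end{proof}

\section{Efficient Implementation}\label{sec:impl}
We assume that $G$ has no isolated vertex and that $|T|=O(|E|)$. An {\em operation} is an addition, subtraction, halving, or comparison of numbers, an evaluation of $(\alpha|\beta)$ or $\psi_e^{\pm1}\alpha$, or an elementary step on a data structure. Let $W\ge2$ bound the costs, the absolute values of the prizes, and the finite values of $(\cdot|\cdot)$.

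The graph $H(L)$ has $O(|E|)$ nodes and edges. Add a large constant to the weight of each edge, once for each of its required ends. A maximum-weight matching is then an optimal feasible matching whenever a feasible one exists. We maintain such a matching, together with an optimal dual solution, in Edmonds' primal-dual algorithm \cite{Edmonds}.

To insert a node with its incident edges, we give it a sufficiently large dual value and perform one search from it. This takes $O(|E|\log|E|)$ operations \cite{GMG}. To delete a node $v$, we insert two pendant nodes joined to $v$ by edges heavier than all the others. One of them remains exposed and has dual value zero. Hence the dual value of $v$ exceeds the weight of every original edge, and no original edge at $v$ is tight. So $v$ belongs to no blossom and is matched to the other pendant node. The three nodes can then be discarded.

At the start of a phase, we build $H(L)$ without the selector by $O(|E|)$ insertions. In each iteration, we insert the selector, read off $S$ and compute the label and value of $K$ in $O(|E|)$ operations, and delete the selector. A replacement of a record changes the two nodes of one edge $e$. At each end $x$ of $e$, it also adds at most one ray to $R_x$. The ray subdivides at most one arc, which is located in $O(|E|)$ operations. Thus only $O(1)$ nodes are deleted and inserted. Rays that are no longer used may stay until the end of the phase, and the size of the graph remains $O(|E|)$. A phase therefore takes $O(|E|^2\log|E|)$ operations.

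\begin{theorem}\label{th:main}
Vertex-disjoint $T$-paths of maximum total value can be found deterministically in $O(|T|\,|E|^2\log|E|)$ operations on numbers of $O(|E|+\log W)$ bits. They can also be found by a Las Vegas algorithm with the same expected number of operations on numbers of $O(\log(|E|W))$ bits.
\end{theorem}
\begin{proof}
The first statement follows from Theorem~\ref{th:correct} with the first perturbation of Lemma~\ref{lem:perturb}. For the second, use the random perturbation. Restart if a record receives value $-\infty$ or the same label as its partner, or if the value of the output differs from $\nu(L)$. Since $\nu(L)\ge\opt$ for every frame by Lemma~\ref{lem:sandwich}\,(b), an accepted output is optimal. No restart occurs when (G) holds.
\end{proof}

\section{Applications to Tree Metrics and Group Labels}\label{sec:appl}
In this section, $T$ is a subset of $V$, and $T$-paths have no terminal in their interior. This convention reduces to the previous one. Choose an integer $B>\max\{0,\max_t\pi_t\}$. Add $B$ to every prize, and add $B$ to the cost of each edge once for each of its ends in $T$. A $T$-path keeps its value, while a path with an interior terminal acquires a negative value.

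\paragraph{Tree metrics.}
Suppose that each terminal $t$ has a location $z_t$ at a vertex of a tree with integer edge lengths, and a radius $\rho_t\in\Z_+$. Then
$$\mu(s,t):=\max\{0,\ \mathrm{dist}(z_s,z_t)-\rho_s-\rho_t\}$$
is a {\em truncated tree metric}, and the case $\rho=0$ is a tree metric. The {\em profit} of a $T$-path from $s$ to $t$ is $\mu(s,t)$ minus its cost.

\begin{corollary}\label{cor:edge}
For a truncated tree metric and nonnegative integer edge costs, vertex-disjoint $T$-paths of maximum total profit can be found in $O(|T|\,|E|^2\log|E|)$ operations. Edge-disjoint $T$-paths of maximum total profit can be found in $O(|E|^3\log^3|E|)$ operations.
\end{corollary}
\begin{proof}
Root the tree at any vertex, and attach a new ray at $z_t$ for each terminal $t$. Let $\omega_t$ be the label represented by this ray, and put $\pi_t:=h(z_t)-\rho_t$. Let all the symmetries be the identity. For $s\ne t$, we have $\pi_s+\pi_t+d(\omega_s,\omega_t)=\mathrm{dist}(z_s,z_t)-\rho_s-\rho_t$. Paths of nonpositive profit can be discarded, so the first statement follows from Theorem~\ref{th:main}.

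For the second, subdivide each edge $e$ by a vertex $v_e$, and put its cost on one of the two parts. Replace each terminal $t$ by one pendant terminal for each incident edge, all with label $\omega_t$ and prize $\pi_t$. Replace each other vertex, of degree $\Delta$, by an undirected Bene\v{s} network \cite{Benes} with at least $\Delta$ inputs and $O(\Delta\log(\Delta+1))$ edges. Such a network links its inputs to its outputs by vertex-disjoint paths in any prescribed order. Connect the neighboring vertices $v_e$ to distinct inputs, and join the outputs in pairs. All these edges have cost zero. Any disjoint pairs of inputs can now be linked by vertex-disjoint paths.

Edge-disjoint $T$-paths in $G$ thus give vertex-disjoint paths with the same ends and costs in the new graph. Conversely, vertex-disjoint paths of finite value give edge-disjoint trails between distinct terminals of $G$, which can be shortened to $T$-paths without increasing the cost. The new graph has $O(|E|\log|E|)$ edges and $O(|E|)$ terminals.
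\end{proof}

\paragraph{Group labels.}
Let each oriented edge carry an element of a group $\Gamma$. A path is {\em non-zero} if the product of the elements along it, inverted on backward edges, is not the identity. We assume that multiplication, inversion, and equality tests in $\Gamma$ take one operation each. More generally, let each terminal carry an element of a set $\Omega$ and each edge a permutation of $\Omega$. A $T$-path $P$ from $s$ to $t$ is {\em non-returning} if $\psi_P\omega_s\neq\omega_t$. Non-zero paths are the case in which $\Omega=\Gamma$, every terminal carries the identity, and the edges act by multiplication.

\begin{corollary}\label{cor:group}
Given nonnegative integer edge costs and an integer $k$, one can find $k$ vertex-disjoint non-returning $T$-paths of minimum total cost, or decide that there are no $k$ such paths, in $O(|T|(|E|+|T|^2)^2\log|E|)$ operations. In particular, this holds for non-zero $T$-paths over an arbitrary group.
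\end{corollary}
\begin{proof}
We may assume $2k\le|T|$. Put $(\alpha|\beta):=0$ for all $\alpha\ne\beta$, so that every permutation is a symmetry. Add $|T|-2k$ new terminals with a common new label fixed by all the permutations. Join each of them to every original terminal by an edge of cost zero with the identity permutation. Give all the terminals the same prize, larger than the total cost of the edges.

An optimal packing then has as many paths as possible and, subject to this, minimum cost. A $T$-path ending at a new terminal is a single edge to an original terminal. Hence the packings that cover all the terminals consist of $|T|-2k$ such edges and $k$ disjoint non-returning $T$-paths of $G$, and any $k$ such paths extend to one of these packings. The statement follows from Theorem~\ref{th:main}.
\end{proof}

\end{document}
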